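\documentclass[final,12pt]{elsarticle}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tG}{\widetilde{G}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{frontmatter}

\title{A Morse--Sard theorem for semilinear elliptic equations\\ with nonsmooth nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energies of the bounded solutions of a semilinear Dirichlet problem form a set of Hausdorff dimension zero, provided that the nonlinearity is $C^{1,\alpha}$ in the unknown and is a H\"older function, definable in an o-minimal structure, of finitely many smooth functions. Examples include the powers $|u|^{q-2}u$ for all real $q>2$. Nothing is assumed about the kernel of the linearized operator. It follows that the spectrum of the superlinear Lane--Emden eigenvalue problem on any smooth bounded domain has dimension zero, and that bounded solutions of the associated asymptotically autonomous parabolic equations approach the set of steady states.
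\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $\Omega\subseteq\R^n$ be a smooth bounded domain, and let $f=D_uW$. The solutions $u:\Omega\to\R^N$ of the Dirichlet problem
\begin{equation}\label{eq:DP}
\left\{\begin{aligned}
&-\Delta u=f(x,u) & \mbox{in} & \ \Omega,\\
&u=0 & \mbox{on} & \ \partial\Omega,
\end{aligned}\right.
\end{equation}
are the critical points of the energy
\begin{equation*}
J(u)=\int_\Omega \tfrac12|Du|^2-W(x,u)\,dx .
\end{equation*}
Minimax methods show in many cases that $J$ has infinitely many critical values, but they give no upper bound on the size of this set. For a function of $m$ real variables such a bound is supplied by the theorem of Morse \cite{Morse} and Sard \cite{Sard}: if the function is of class $C^m$, its critical values form a null set. Whitney \cite{Whitney} showed that $C^{m-1}$ is not enough, and Kupka \cite{Kupka} that even $C^\infty$ is not enough in infinite dimensions.

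For functionals with a Fredholm second derivative, the theorem was recovered by Pohozaev \cite{Pohozaev} and by Fu\v{c}\'ik, Ku\v{c}era, Ne\v{c}as, Sou\v{c}ek and Sou\v{c}ek \cite{FKNSS}; see also \cite{FNSS}, where it is shown that real analytic functionals of this kind have countably many critical values. These results rest on a reduction to the kernel of the linearized operator, and the number of derivatives they require grows with the dimension of that kernel.

This leaves out the most basic example. For $q>2$, the \emph{Lane--Emden spectrum} $\mathrm{Spec}(\Omega;q)$ is the set of numbers $\lambda$ for which the problem
\begin{equation}\label{eq:LE}
-\Delta u=\lambda|u|^{q-2}u,\qquad u\in H^1_0(\Omega),\qquad \|u\|_{L^q(\Omega)}=1,
\end{equation}
has a solution. Unless $q$ is an even integer, $|u|^q$ has only about $q$ derivatives at $u=0$, and this singularity is met along the nodal set of every sign-changing solution. The dimension of the kernel, on the other hand, is not known to be bounded. Note that for $n\geq4$ no subcritical exponent $q>2$ is even. Brasco and Franzina \cite{BF} survey what is known about $\mathrm{Spec}(\Omega;q)$ and list its structure on regular domains among the open problems. To our knowledge it has not been excluded that it contains an interval.

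\medskip

We show here that the conclusion of the Morse--Sard theorem holds for \eqref{eq:DP}, whatever the dimension of the kernel, as long as the singularities of $f$ are of a tame kind. Denote by $\Sigma_R$ the set of values $J(u)$, where $u\in H^1_0(\Omega;\R^N)$ is a weak solution of \eqref{eq:DP} with $|u|\leq R$.

\begin{thm}\label{thm:sard}
Let $\Omega\subseteq\R^n$ be a smooth bounded domain, and assume that $f=D_uW$ satisfies (F1) and (F2) of Section~\ref{sec:prelim}. Then $\Sigma_R$ has upper box dimension zero for every $R>0$. In particular, the set of energies of all bounded solutions of \eqref{eq:DP} has Hausdorff dimension zero.
\end{thm}

Hypothesis (F1) asks that $f$ be $C^{1,\alpha}$ in $u$. Hypothesis (F2) holds, for instance, if $f$ is locally H\"older continuous and is obtained from smooth functions by algebraic operations, absolute values and positive real powers. The first application is to \eqref{eq:LE}. We write $2^*=2n/(n-2)$, with $2^*=\infty$ if $n=2$.

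\begin{thm}\label{thm:LE}
Let $\Omega$ be a smooth bounded domain and let $2<q\leq 2^*$ be finite. Then $\mathrm{Spec}(\Omega;q)$ has Hausdorff dimension zero. If $q<2^*$, its bounded subsets have upper box dimension zero.
\end{thm}

We do not decide whether $\mathrm{Spec}(\Omega;q)$ is discrete, and our method does not reach the sublinear range $1<q<2$. In the generality of Theorem~\ref{thm:sard}, however, the set $\Sigma_R$ can be uncountable, and (F2) cannot be replaced by any fixed finite number of derivatives; see Example~\ref{exam:sharp}.

The second application concerns the parabolic problem
\begin{equation}\label{eq:par}
\left\{\begin{aligned}
&u_t-\Delta u=f(x,u)+e(x,t) & \mbox{in} & \ \Omega\times(0,\infty),\\
&u=0 & \mbox{on} & \ \partial\Omega\times(0,\infty),
\end{aligned}\right.
\end{equation}
with a forcing term that tends to zero at no prescribed rate. It is well understood that the long-time behavior of such problems depends on a Sard property of the limiting energy \cite{Benaim,BJP,MST}, and Theorem~\ref{thm:sard} provides it.

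\begin{thm}\label{thm:par}
Let $\Omega$ and $f$ be as in Theorem~\ref{thm:sard}, and let $e$ be bounded, with $\|e(\cdot,t)\|_{L^\infty(\Omega)}\to0$ as $t\to\infty$. If $u$ is a bounded solution of \eqref{eq:par}, then $J(u(\cdot,t))$ converges as $t\to\infty$, and every limit point of $u(\cdot,t)$ in $C^1(\bar\Omega)$ solves \eqref{eq:DP}.
\end{thm}

The proof of Theorem~\ref{thm:sard} follows a principle due to Yomdin \cite{YC}: what matters for Sard's theorem is that a function can be approximated by tame functions of low complexity. We reduce $J$ to finitely many variables, and show that the reduced gradient is within $\ep$ of a piecewise definable map with $O(\ep^{-\eta})$ pieces, for any $\eta>0$. There are two obstacles. Integration does not preserve definability, and the known substitute \cite{CM} for subanalytic integrands does not allow us to alternate integrations with nonlinear operations. Moreover, solving the equation takes infinitely many such steps. The first obstacle is removed by Proposition~\ref{prop:compress}, which compresses long sums of definable functions. For the second, we split Green's function into near and far parts, as in fast summation algorithms \cite{GR}, and arrange that a bounded number of steps reaches the accuracy $\ep$.

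\medskip

Section~\ref{sec:prelim} lists our hypotheses and the facts we need about o-minimal structures. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} is devoted to examples. An approximation property of Green's function is verified in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and hypotheses}

The domain $\Omega\subseteq\R^n$, $n\geq2$, is bounded with $C^\infty$ boundary. We fix $d\in C^\infty(\R^n)$ which is positive exactly in $\Omega$ and equals the signed distance near $\partial\Omega$, and we set $\omega(t)=\min\{1,\max\{t-1,0\}\}$. A \emph{box} is a product of compact intervals. The letter $G$ stands for the Dirichlet Green's function of $\Omega$, extended by zero to $\R^n\times\R^n$, and also for the corresponding operator. We use the crude bounds
\begin{equation}\label{eq:green}
0\leq G(x,y)\leq C|x-y|^{1-n},\qquad |\partial_x^a\partial_y^bG(x,y)|\leq C_{a,b}|x-y|^{-n-|a|-|b|}
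\end{equation}
for $x,y\in\Omega$. They follow from the maximum principle and the local Schauder estimates \cite{GT}, applied in each variable.

An \emph{o-minimal structure} is a collection of subsets of the spaces $\R^m$, called \emph{definable}, which contains the semialgebraic sets, is closed under Boolean operations, products and projections, and whose members in $\R$ are finite unions of points and intervals. A map is definable if its graph is. Any set described by a first-order formula involving definable sets is definable. We refer to \cite{vdD} for the theory. By Wilkie's theorem \cite{Wilkie}, there is such a structure in which the exponential function, and hence every real power, is definable.

We fix an o-minimal structure. The function $W:\R^n\times\R^N\to\R$ is continuous and twice differentiable in $u$, and $f=D_uW$ satisfies:
\begin{itemize}
\item[(F1)] For each $R>0$ there are $C>0$ and $0<\alpha\leq1$ such that
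\begin{equation*}
|D_uf(x,u)|\leq C\quad\mbox{and}\quad |D_uf(x,u)-D_uf(x,u')|\leq C|u-u'|^\alpha
\end{equation*}
whenever $x\in\bar\Omega$ and $|u|,|u'|\leq R$.
\item[(F2)] $f=\phi\circ\psi$, where $\psi\in C^\infty(\R^n\times\R^N;\R^l)$ for some $l$, and the restriction of $\phi:\R^l\to\R^N$ to each box is definable and H\"older continuous.
\end{itemize}
Neither $\psi$ nor $\Omega$ is required to be definable. We abbreviate $f(x,u(x))$ to $f(u)$.

\subsection{Definable families}

A \emph{definable family} on a box $Q\subseteq\R^m$ is a collection $\cG=\{g_\beta\}_{\beta\in\R^k}$ of functions $Q\to\R$ such that $(\beta,v)\mapsto g_\beta(v)$ is definable. We say that a set belongs to $\cG$ if its indicator function does. The following observation will be used constantly: if a fixed first-order construction is applied to a bounded number of members of $\cG$ and a bounded number of real parameters, then the results lie in another definable family. Functions are extended by zero where such a construction leaves them undefined.

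Below, ``constant sign'' means everywhere positive, everywhere negative or identically zero. The first lemma is a consequence of $C^p$ cell decomposition \cite[Chapters 3 and 7]{vdD}.

\begin{lem}\label{lem:cuts}
Let $\{g_\beta\}$ be a definable family on $Q'\times[0,1]$ and $p\in\N$. There are finitely many definable functions $0=c_0\leq c_1\leq\dots\leq c_\nu=1$ of $(\beta,v')$ such that, on each interval $(c_{i-1}(\beta,v'),c_i(\beta,v'))$, the function $g_\beta(v',\cdot)$ is $C^p$ and its derivatives of orders $0,\dots,p$ have constant sign.
\end{lem}

We call the functions $c_i(\beta,\cdot)$ the \emph{cut points} of $g_\beta$.

\begin{lem}[See Basu \cite{Basu}]\label{lem:partition}
There is a number $c_m$, depending only on $m$, with the following property. For every definable family $\cG$ on a box $Q\subseteq\R^m$ there are a definable family $\cG'$ and a constant $C$ such that, given any $M\geq1$ sets of $\cG$, we can partition $Q$ into at most $CM^{c_m}$ sets of $\cG'$, each contained in or disjoint from each of the given sets.
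\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The indicators of the given sets have $O(M)$ cut points in all. Their order, and whether each cut point and each interval of a given set lies in that set, are described by $O(M^2)$ sets from a definable family in the first $m-1$ variables. Apply the inductive hypothesis to these. Over each resulting part, take the graphs of the cut points and the open bands between neighboring ones.
\end{proof}

The next lemma is immediate from the uniform $C^1$ parametrization theorem of Pila and Wilkie \cite[Section 5]{PW}. That theorem covers each set of a bounded definable family by the images of a bounded number of maps from open unit cubes into the set, with uniformly bounded derivatives.

\begin{lem}\label{lem:paths}
For every definable family $\cG$ on a box there is a constant $C$ such that each set $Y$ of $\cG$ is a union of at most $C$ subsets, in each of which any two points are joined by a Lipschitz path in $Y$ of length at most $C$.
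\end{lem}

\subsection{Interpolation}

\begin{lem}\label{lem:interp}
Let $p\geq1$ and $0<\delta<\frac12$. The interval $[\delta,1-\delta]$ can be divided into at most $C_p\delta^{-2/p}$ subintervals with the following property. If $g:(0,1)\to[-1,1]$ is $C^{p+1}$ and its derivatives of orders $1,\dots,p+1$ have constant sign, then on each subinterval $g$ is within $C_p\delta$ of its Lagrange interpolant at $p$ equally spaced nodes.
\end{lem}

\begin{proof}
Put $\rho(s)=\min\{s,1-s\}$ and let $1\leq l\leq p$. Since $|g^{(l)}|$ is monotone, it is at least $|g^{(l)}(s)|$ on one of the two intervals $I$ of length $\rho(s)/2$ with endpoint $s$. Hence $|g^{(l)}(s)|\rho(s)/2\leq2\sup_I|g^{(l-1)}|$, and by induction $|g^{(p)}|\leq C_p\rho^{-p}$. It therefore suffices to use subintervals whose length is at most $\delta^{1/p}$ times the minimum of $\rho$ on them. This takes $C\delta^{-1/p}\log(1/\delta)$ intervals.
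\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Long sums of definable functions}

A sum of $M$ members of a definable family need not lie in a family independent of $M$. We show that it does so approximately, after the domain is cut into polynomially many pieces. It is essential for what follows that the exponent $c$ below does not depend on the family. The proof borrows the device of taking the fastest function as a new variable from the Yomdin--Gromov lemma \cite{Gromov,PW}. Geometric subdivisions like that of Lemma~\ref{lem:interp} are familiar in the same context; see for example \cite{BNZ}.

\begin{prop}\label{prop:compress}
For every $m\geq0$ and $\eta>0$ there is a number $c=c(m,\eta)$ with the following property. Given a definable family $\cG$ on a box $Q\subseteq\R^m$, there are a definable family $\cG'$ and constants $C,D$ such that, for every normed space $X$, every $M\geq1$, every $0<\delta<\frac12$ and every map
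\begin{equation*}
\xi(v)=\sum_{i=1}^Mg_i(v)\xi_i,\qquad g_i\in\cG,\quad |g_i|\leq1,\quad \sum_{i=1}^M\|\xi_i\|_X\leq1,
\end{equation*}
the box $Q$ is covered by at most $CM^c\delta^{-\eta}$ sets of $\cG'$, on each of which
\begin{equation*}
\Big\|\xi(v)-\sum_{j=1}^Dg'_j(v)\xi'_j\Big\|_X\leq C\delta
\end{equation*}
for some $g'_j\in\cG'$ with $|g'_j|\leq1$ and some $\xi'_j\in X$ with $\|\xi'_j\|_X\leq C$.
\end{prop}

\begin{proof}
We argue by induction on $m$. If $m=0$, then $\xi$ is constant. Let $m\geq1$, assume that $Q=Q'\times[0,1]$, and write $v=(v',t)$. Fix an integer $p\geq4/\eta$, and add the function $g_0(v',t)=t$ to our list.

For each ordered pair $(i,j)$, Lemma~\ref{lem:cuts} gives a bounded number of cut points, belonging to a fixed definable family, between which the following hold. The functions $g_i,g_j$ are $C^{p+1}$ in $t$, the functions $\partial_tg_j$ and $|\partial_tg_i|-|\partial_tg_j|$ have constant sign, and if $\partial_tg_j\neq0$ then so do
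\begin{equation}\label{eq:signs}
\big((\partial_tg_j)^{-1}\partial_t\big)^lg_i,\qquad 1\leq l\leq p+1.
\end{equation}
There are $O(M^2)$ cut points in all. By Lemma~\ref{lem:partition}, we can partition $Q'$ into at most $CM^{4c_{m-1}}$ sets of a fixed family, on each of which the order of the cut points and all of these signs are independent of $v'$. Thus $Q$ is the union of at most $CM^{4c_{m-1}+2}$ graphs of cut points and open bands between neighboring cut points. On a graph, $\xi$ is a map of the same form in the variable $v'$, and the inductive hypothesis applies.

Consider a band. There is an index $j$ such that $|\partial_tg_j|\geq|\partial_tg_i|$ throughout the band for all $i$. In particular $|\partial_tg_j|\geq1$. Let $\sigma_-(v')$ and $\sigma_+(v')$ be the limits of $g_j(v',\cdot)$ at the lower and upper edges, and replace $t$ by the variable
\begin{equation*}
s=\frac{g_j(v',t)-\sigma_-(v')}{\sigma_+(v')-\sigma_-(v')}\in(0,1).
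\end{equation*}
Write $t=t(v',s)$ for the inverse change of variables. Both are built from $g_j$ and two cut points only, so they lie in a fixed definable family. We have $|\partial_sg_i|\leq2$ for every $i$, and by \eqref{eq:signs} each $g_i$ satisfies the hypotheses of Lemma~\ref{lem:interp} as a function of $s$. Consequently $(0,1)$ is a union of at most $C\delta^{-\eta/2}$ intervals, on each of which
\begin{equation}\label{eq:lagrange}
\Big\|\xi(v',t)-\sum_{l=1}^pL_l(s)\,\xi\big(v',t(v',s_l)\big)\Big\|_X\leq C\delta .
\end{equation}
Here the $s_l$ are the nodes and the $L_l$ are the Lagrange basis polynomials, which are bounded by $C_p$ on the interval. On the end intervals $(0,\delta)$ and $(1-\delta,1)$ we use a single node and the bound $\|\partial_s\xi\|_X\leq2$.

Each of the maps
\begin{equation*}
v'\mapsto\xi(v',t(v',s_l))=\sum_ig_i(v',t(v',s_l))\,\xi_i
\end{equation*}
has its coefficients in a definable family depending only on $\cG$ and $p$. Apply the inductive hypothesis to it with exponent $\eta/2p$, and intersect the $p$ resulting covers. This produces at most $CM^{pc'}\delta^{-\eta/2}$ sets, where $c'=c(m-1,\eta/2p)$. On each of them, substitution in \eqref{eq:lagrange} gives an approximation of the required form. The proposition follows, with $c=4c_{m-1}+2+pc'$.
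\end{proof}

\subsection{Tame classes}

By a \emph{class} $\cC$ on a box $Q$ we mean a set $\cC_\ep$ of Borel functions $Q\to\R$ for each $0<\ep<\frac12$, such that $|g|\leq C\ep^{-\kappa}$ for all $g\in\cC_\ep$, with fixed $C$ and $\kappa\geq0$.

\begin{definition}
A class $\cC$ is \emph{tame} if for all $\eta>0$ and $k\in\N$ there are a definable family $\cG$ and a constant $C$ such that, for every $\ep$ and every $g\in\cC_\ep$, the box $Q$ is covered by at most $C\ep^{-\eta}$ sets of $\cG$, on each of which $g$ is within $C\ep^k$ of a member of $\cG$.
\end{definition}

The condition only concerns small $\ep$. Vector-valued functions are treated componentwise. A class contained in a definable family is tame, and tameness is preserved by affine substitutions from one box into another, which may depend on $\ep$ and $g$.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item A class of smooth functions satisfying $|\partial^ag|\leq C_a\ep^{-\kappa}$ for all $a$, with $\kappa$ independent of $a$, is tame.
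\item Sums, products, maxima and minima of two tame classes are tame.
\item Let $F$ range over a tame class on a box $Q'$, with $|F(z)-F(z')|\leq C\ep^{-\kappa}|z-z'|^\mu$ for fixed $C,\kappa,\mu>0$. Let $g$ range over a tame class with values in $Q'$. Then the functions $F\circ g$ form a tame class.
\item If for each $k$ the members of a class are uniformly within $C_k\ep^k$ of members of some tame class, then the class is tame.
\item If $\cC$ is tame, then for all $\eta$ and $k$ each $g\in\cC_\ep$ is within $C\ep^k$ of a sum of at most $C\ep^{-\eta}$ members of a fixed definable family, each bounded by $\sup|g|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use Taylor polynomials of high degree on a grid with $O(\ep^{-\eta})$ cells. For (ii), intersect the two covers. For (iii), approximate $g$ on a set $P$ within $C\ep^{(k+\kappa)/\mu}$ by a map $\tilde g$, truncated so as to take values in $Q'$. If $\tilde F$ approximates $F$ on $P'$, then $\tilde F\circ\tilde g$ approximates $F\circ g$ on $P\cap\tilde g^{-1}(P')$. Part (iv) is clear. For (v), start from a cover with a smaller exponent, refine it to a partition by Lemma~\ref{lem:partition}, truncate the approximants at $\pm\sup|g|$, and multiply them by the indicators of the parts.
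\end{proof}

\begin{prop}\label{prop:integrate}
If $\cC$ is a tame class on $Q\times[0,1]$, then the functions $v\mapsto\int_0^1g(v,t)\,dt$, $g\in\cC_\ep$, form a tame class on $Q$.
\end{prop}

\begin{proof}
Let $|g|\leq C\ep^{-\kappa}$. Given $\eta$ and $k$, put $k'=k+\kappa+1$ and $\delta=\ep^{k'}$. Let $c=c(m,\eta/2k')$ be the exponent of Proposition~\ref{prop:compress}, where $m=\dim Q$. Choose $0<\eta'\leq\frac12$ with $2c\eta'\leq\eta/2$, and then $p$ with $2k'/p\leq\eta'$.

By Lemma~\ref{lem:tame}(v), $g$ is within $C\ep^k$ of a sum of at most $C\ep^{-\eta'}$ functions $g_i$ from a definable family. Let $c_-(v)\leq c_+(v)$ be consecutive cut points of $g_i$, given by Lemma~\ref{lem:cuts} with order $p+1$. Apply Lemma~\ref{lem:interp} to $s\mapsto g_i(v,c_-+s(c_+-c_-))$, integrate the interpolants, and discard the two end intervals. We find that $\int_{c_-}^{c_+}g_i\,dt$ is within $C\ep^{-\kappa}\delta$ of a sum of at most $C\ep^{-\eta'}$ terms
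\begin{equation*}
w_l\,(c_+-c_-)\,g_i\big(v,c_-+s_l(c_+-c_-)\big),
\end{equation*}
where the nodes $s_l$ and the bounded weights $w_l$ do not depend on $v$.

Hence $\int_0^1g\,dt$ is within $C\ep^k$ of a sum of $M\leq C\ep^{-2\eta'}$ members of a definable family, whose suprema add up to at most $C\ep^{-\kappa-1}$. Proposition~\ref{prop:compress} with $X=\R$ approximates this sum within $C\ep^{-\kappa-1}\delta=C\ep^k$ on each of at most $CM^c\ep^{-\eta/2}\leq C\ep^{-\eta}$ sets.
\end{proof}

Besides \eqref{eq:green}, we need one property of Green's function. Its proof is in the appendix.

\begin{prop}\label{prop:green}
There are functions $G_\ep$ on $\R^n\times\R^n$ such that
\begin{equation}\label{eq:Gep}
\sup_{x\in\R^n}\int_{\R^n}|G(x,y)-G_\ep(x,y)|\,dy\leq C\ep^{1/n},
\end{equation}
and such that each point of $\bar\Omega$ is the center of a cube $Q$ for which the restrictions of $G_\ep$ to $Q\times Q$ form a tame class.
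\end{prop}

It is clear from the definition that the functions $G_{\ep^k}$ then also form a tame class, for each fixed $k$.

\subsection{Proof of Theorem~\ref{thm:sard}}

Fix $R$. Replace $W(x,u)$ by $W(x,\tau(u))$, where $\tau\in C^\infty_c(\R^N;\R^N)$ is the identity on $\{|u|\leq R+1\}$. This preserves (F1), (F2) and $\Sigma_R$. We may therefore assume that $f$ vanishes for large $|u|$, that $|D_uf|\leq L$ on $\bar\Omega\times\R^N$, and that $D_uf$ is $\alpha$-H\"older in $u$ there. In this subsection $\|\cdot\|$ is the norm of $L^\infty(\Omega)$.

\medskip

We begin with a global Lyapunov--Schmidt reduction, as in \cite{Amann}. Let $E\subseteq L^2(\Omega;\R^N)$ be spanned by the Dirichlet eigenfunctions of $-\Delta$ with eigenvalues at most $2L$. We identify $E$ with $\R^m$ by means of an orthonormal basis, and denote by $\Pi$ the orthogonal projection onto $E$. The operator $\tG=G(I-\Pi)$ has norm at most $1/2L$ on $L^2$. Thus for each $v\in E$ the equation
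\begin{equation}\label{eq:U}
U(v)=v+\tG f(U(v))
\end{equation}
has a unique solution, which is bounded, and $U:E\to H^1_0$ is Lipschitz. The derivative of $J$ at $U(v)$ is represented by
\begin{equation*}
\Phi(v):=-\Delta U(v)-f(U(v))=-\Delta v-\Pi f(U(v))\in E.
\end{equation*}
Since $\Pi U(v)=v$, along any Lipschitz path in $E$ we have
\begin{equation}\label{eq:chain}
\frac{d}{dt}J(U(v(t)))=\Phi(v(t))\cdot v'(t)\quad\mbox{for a.e. } t.
\end{equation}
If $u$ solves \eqref{eq:DP} and $|u|\leq R$, then $u=U(\Pi u)$, and $\Pi u$ lies in a fixed box $Q\subseteq E$. Therefore
\begin{equation}\label{eq:reduced}
\Sigma_R\subseteq\{J(U(v)):v\in Q,\ \Phi(v)=0\}.
\end{equation}

Next we split $\tG$. Fix an even function $\chi\in C^\infty_c(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$. For $0<r<1$, let $K$ be the operator with kernel $G(x,y)\chi((x-y)/r)$, and set $S=\tG-K$. By \eqref{eq:green}, the norm of $K$ on $L^2$ and on $L^\infty$ is at most $Cr$. Also, for $T=S$ and for $T=\Pi$, the kernel of $T$ is smooth on $\bar\Omega\times\bar\Omega$ and
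\begin{equation}\label{eq:far}
|\partial_x^a\partial_y^bT(x,y)|\leq A_{a,b}\,r^{-n-|a|-|b|},
\end{equation}
with constants $A_{a,b}\geq1$ independent of $r$. Let $X$ be the space of functions $\xi\in C^\infty(\bar\Omega;\R^N)$ for which the norm
\begin{equation*}
[\xi]:=\sup_a\frac{r^{|a|}\|\partial^a\xi\|}{A_a},\qquad A_a:=\max_{|b|\leq|a|}A_{a,b},
\end{equation*}
is finite. Then $\|\xi\|\leq C[\xi]$, and \eqref{eq:far} gives
\begin{equation}\label{eq:Xbounds}
[Tw]\leq Cr^{-n}\|w\|,\qquad \big[r^{|b|}\partial_y^bT(\cdot,y)\big]\leq C_b\,r^{-n}.
\end{equation}

For any measurable matrix field $V$ with $|V|\leq L$, the operator $I-\tG V$ is invertible on $L^\infty$, and
\begin{equation}\label{eq:inverse}
\|(I-\tG V)^{-1}w\|\leq C\|w\|
\end{equation}
with $C$ independent of $V$. Indeed, the equation $z=w+\tG Vz$ has a unique solution in $L^2$, with $\|z\|_{L^2}\leq2\|w\|_{L^2}$. Using the splitting with one fixed small radius, we have $z=(I-KV)^{-1}(w+SVz)$, and $S$ maps $L^2$ to $L^\infty$. Subtracting two instances of \eqref{eq:U}, we deduce from \eqref{eq:inverse} that
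\begin{equation}\label{eq:Ulip}
\|U(v)-U(v_0)\|\leq C|v-v_0|.
\end{equation}

From now on $r=\ep^\gamma$, where $0<\gamma\leq1/(3n+1)$ will be selected later and $\ep$ is small. For $\xi\in L^\infty$, the map $u\mapsto\xi+Kf(u)$ is a contraction of $L^\infty$ with ratio at most $r^{1/2}\leq\frac12$. Denote its fixed point by $\Theta\xi$. The map $\Theta$ is $2$-Lipschitz.

A \emph{type} is a pair $(\cG,D)$ consisting of a definable family on $Q$ and a positive integer. We say that $\xi:Q\to X$ is \emph{simple} of this type if
\begin{equation*}
\xi(v)=\sum_{j=1}^Dg_j(v)\xi_j,\qquad g_j\in\cG,\quad|g_j|\leq1,\quad[\xi_j]\leq\ep^{-D}.
\end{equation*}
Types, like constants, will never depend on $\ep$.

\begin{lem}\label{lem:step}
For each $\theta>0$ there is a number $c=c(n,m,\theta)$, independent of $\gamma$, with the following property. Given $\gamma$ and a type $(\cG,D)$, there are a type $(\cG',D')$ and a constant $C$ such that, for small $\ep$, for $T\in\{S,\Pi\}$ and for every simple $\xi$ of type $(\cG,D)$, the box $Q$ is covered by at most $Cr^{-c}\ep^{-\theta}$ sets of $\cG'$, on each of which
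\begin{equation*}
\|Tf(\Theta\xi(v))-\zeta(v)\|\leq C\ep
\end{equation*}
for some simple $\zeta$ of type $(\cG',D')$.
\end{lem}

\begin{proof}
Extend the $\xi_j$ to $\R^n$ by Stein's operator \cite[Chapter VI]{Stein}, which is bounded on every $W^{k,\infty}$. The extensions satisfy $|\partial^a\xi_j|\leq C_a\ep^{-D}r^{-|a|}$. Say that a function $w(x,v)$ on $\R^n\times Q$, depending on $\ep$ and $\xi$, is \emph{locally tame} if for every $\ell\geq1$ the functions
\begin{equation*}
(y,v)\mapsto w(x_0+ry,v),\qquad (y,v)\in[-\ell,\ell]^n\times Q,
\end{equation*}
form a tame class as $x_0$ ranges over $\bar\Omega$ and $\xi$ over the simple maps of type $(\cG,D)$.

By Lemma~\ref{lem:tame}(i) and (ii), $\xi$ itself is locally tame. If $w$ is locally tame, so is $f(x,w)$. To see this, note that $f$ is H\"older and tame on each box by (F2) and Lemma~\ref{lem:tame}(iii). Since $f$ vanishes for large $|u|$, we may truncate the components of $w$ at a fixed level and apply Lemma~\ref{lem:tame}(iii) again. Finally, if $w$ is bounded and locally tame, so is $Kw$. Indeed, for $y\in[-\ell,\ell]^n$,
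\begin{equation*}
Kw(x_0+ry,v)=r^n\int_{[-\ell-1,\ell+1]^n}G(x_0+ry,x_0+ry')\chi(y-y')\,w(x_0+ry',v)\,dy'.
\end{equation*}
Replacing $G$ by $G_{\ep^{nk}}$ changes this by at most $C\ep^k$. For small $\ep$, the cube $x_0+r[-\ell-1,\ell+1]^n$ lies in one of finitely many cubes furnished by Proposition~\ref{prop:green}, so the new integrand is tame. Our claim follows from Proposition~\ref{prop:integrate} and Lemma~\ref{lem:tame}(iv).

Thus each of the iterates $u_0=\xi$, $u_{j+1}=\xi+Kf(u_j)$ is locally tame. Their limit $u(x,v)$, which equals $\Theta\xi(v)$ in $\Omega$, satisfies $|u-u_j|\leq C\ep^{\gamma j/2}$. By Lemma~\ref{lem:tame}(iv), $u$ is locally tame, and hence so is $f(x,u)$.

Now take the cubes $I$ of a grid of side $r^2$ which meet $\Omega$, and choose points $y_I\in I\cap\Omega$. Fix $p$ with $\gamma(p-n)\geq1$, and expand $T(x,\cdot)$ to order $p-1$ about $y_I$. By \eqref{eq:far} and the smoothness of $\Omega$, the remainder on $I\cap\Omega$ is at most $Cr^{p-n}\leq C\ep$. Therefore $Tf(\Theta\xi(v))$ is within $C\ep$ of
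\begin{equation}\label{eq:moments}
\sum_I\sum_{|b|<p}z_{I,b}(v)\,\frac{r^{|b|}\partial_y^bT(\cdot,y_I)}{b!},\qquad z_{I,b}(v):=\int_{I\cap\Omega}\Big(\frac{y-y_I}{r}\Big)^bf(y,u(y,v))\,dy .
\end{equation}
This sum has at most $Cr^{-2n}$ terms, and $|z_{I,b}|\leq C$. Replacing the indicator of $\Omega$ by $\omega(d(y)/\ep^k)$ changes $z_{I,b}$ by at most $C\ep^k$. Hence, by Proposition~\ref{prop:integrate} and Lemma~\ref{lem:tame}, the functions $z_{I,b}$ form a tame class.

By Lemma~\ref{lem:tame}(v) with exponent $\gamma$, each component of $z_{I,b}$ is within $C\ep^2$ of a sum of at most $Cr^{-1}$ uniformly bounded members of a definable family. Inserting these sums in \eqref{eq:moments} causes an error of at most $Cr^{-3n}\ep^2\leq C\ep$. In view of \eqref{eq:Xbounds}, the result is a sum $\sum_{i=1}^Mg_i(v)\zeta_i$ with $|g_i|\leq1$,
\begin{equation*}
M\leq Cr^{-2n-1}\quad\mbox{and}\quad\sum_i[\zeta_i]\leq Cr^{-3n-1}\leq C\ep^{-1}.
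\end{equation*}
The family containing the $g_i$ depends on $\gamma$, but the exponent in Proposition~\ref{prop:compress} does not. Applying that proposition with $\delta=\ep^2$ and $\eta=\theta/2$, we obtain the lemma with $c=(2n+1)\,c(m,\theta/2)$.
\end{proof}

We now select the parameters, in the following order. Let $0<\eta<1$ be arbitrary and put $h=\ep^\eta$. Choose an integer $k$ with $(1+k\alpha)\eta\geq1$, and set $\theta=\eta/(k+1)$. With $c=c(n,m,\theta)$ as in Lemma~\ref{lem:step}, choose $\gamma$ so small that $c\gamma\leq\theta$. Each application of the lemma then produces at most $C\ep^{-2\theta}$ sets.

Define $\xi^*(v)=v+Sf(U(v))$, so that $U(v)=\Theta\xi^*(v)$ by \eqref{eq:U}. Divide $Q$ into at most $Ch^{-m}$ boxes of diameter at most $h$. Let $Q_0$ be one of them and $v_0$ its center. We claim that for $j=0,\dots,k$ the box $Q_0$ is covered by at most $C\ep^{-2j\theta}$ sets of a definable family, on each of which
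\begin{equation}\label{eq:claim}
\|\xi(v)-\xi^*(v)\|\leq C\big(h^{1+j\alpha}+\ep\big)
\end{equation}
for some simple map $\xi$. The family, the type of $\xi$ and the constants do not depend on $\ep$ or $Q_0$.

For $j=0$ we take the constant map $\xi=\xi^*(v_0)$ and use \eqref{eq:Ulip}, noting that $S=\tG-K$ is bounded on $L^\infty$ uniformly in $r$. To pass from $j$ to $j+1$ we perform a Newton step with the derivative frozen at $v_0$. Set $V_0=D_uf(U(v_0))$ and
\begin{equation*}
B:=(I-KV_0)(I-\tG V_0)^{-1}=I+SV_0(I-\tG V_0)^{-1}.
\end{equation*}
By \eqref{eq:inverse} and \eqref{eq:Xbounds}, the norm of $B$ is at most $C$ on $L^\infty$ and at most $Cr^{-n}$ on $X$. Suppose that \eqref{eq:claim} holds on $P\subseteq Q_0$. Apply Lemma~\ref{lem:step} to $\xi$ with $T=S$. If $P'$ is one of the resulting sets and $\zeta$ the corresponding map, define
\begin{equation*}
\xi^+(v):=\xi(v)+B\big(v+\zeta(v)-\xi(v)\big).
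\end{equation*}
Since $B$ is linear and independent of $v$, the map $\xi^+$ is simple, of a fixed larger type.

Let $v\in P\cap P'$, and write $u=\Theta\xi(v)$ and $z=u-U(v)$. Then $\|z\|\leq2\|\xi(v)-\xi^*(v)\|\leq Ch$. We have $f(u)-f(U(v))=Vz$, where
\begin{equation*}
V=\int_0^1D_uf(U(v)+tz)\,dt\quad\mbox{satisfies}\quad\|V-V_0\|\leq Ch^\alpha
\end{equation*}
by (F1) and \eqref{eq:Ulip}. From the definitions of $\Theta$ and $\xi^*$,
\begin{equation*}
\xi-\xi^*=(I-KV)z\quad\mbox{and}\quad v+Sf(u)-\xi=-(I-\tG V)z .
\end{equation*}
Using $B(I-\tG V_0)=I-KV_0$, we arrive at
\begin{equation*}
\xi^+-\xi^*=(B\tG-K)(V-V_0)z+B\big(\zeta-Sf(u)\big).
\end{equation*}
Hence $\|\xi^+(v)-\xi^*(v)\|\leq Ch^\alpha\|z\|+C\ep$. This is \eqref{eq:claim} with $j+1$ in place of $j$, and the claim is proved.

\medskip

For $j=k$ the right side of \eqref{eq:claim} is at most $C\ep$, so that $\|\Theta\xi(v)-U(v)\|\leq C\ep$. Apply Lemma~\ref{lem:step} once more, with $T=\Pi$, and let $Q_0$ vary. We obtain a cover of $Q$ by at most
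\begin{equation*}
Ch^{-m}\ep^{-2(k+1)\theta}=C\ep^{-(m+2)\eta}
\end{equation*}
sets $P$ of a fixed definable family, on each of which
\begin{equation*}
|\Phi(v)-\Phi_P(v)|\leq C_0\ep,\qquad\Phi_P(v):=-\Delta v-\Pi\zeta(v),
\end{equation*}
with $\zeta$ simple of a fixed type. The components of $\Phi_P$ lie in a fixed definable family, and therefore so do the sets
\begin{equation*}
Y_P:=\{v\in P:|\Phi_P(v)|\leq C_0\ep\}.
\end{equation*}
These sets cover the zeros of $\Phi$ in $Q$, and $|\Phi|\leq2C_0\ep$ on each of them. By Lemma~\ref{lem:paths} and \eqref{eq:chain}, the image of $Y_P$ under $J\circ U$ is contained in at most $C$ intervals of length $C\ep$.

Recalling \eqref{eq:reduced}, we conclude that $\Sigma_R$ is covered by at most $C\ep^{-(m+2)\eta}$ intervals of length $C\ep$, for all small $\ep$. Since $\eta$ is arbitrary and $m$ does not depend on it, $\Sigma_R$ has upper box dimension zero. The last assertion of the theorem follows on taking the union over $R\in\N$. \qed

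\subsection{Proof of Theorem~\ref{thm:LE}}

The function $f(u)=|u|^{q-2}u$ satisfies (F1) and (F2). If $(\lambda,u)$ solves \eqref{eq:LE}, then $\lambda=\int_\Omega|Du|^2\,dx>0$, and $w=\lambda^{1/(q-2)}u$ solves \eqref{eq:DP} with
\begin{equation*}
J(w)=\Big(\frac12-\frac1q\Big)\lambda^{q/(q-2)}.
\end{equation*}
As $q\leq2^*$, the function $w$ is bounded, by the theorem of Brezis and Kato \cite{BK} and elliptic regularity. If $q<2^*$, the usual bootstrap bounds $\|w\|_{L^\infty(\Omega)}$ in terms of an upper bound for $\lambda$. Since $\lambda$ is a H\"older function of $J(w)$, both assertions follow from Theorem~\ref{thm:sard}. \qed

\subsection{Proof of Theorem~\ref{thm:par}}

Given Theorem~\ref{thm:sard}, the argument is standard; compare \cite[Section 6]{Benaim}. Suppose that $|u|\leq R$, and put $\mathcal E(t)=J(u(\cdot,t))$. By the parabolic $L^p$ estimates, $u$ and $Du$ are uniformly H\"older continuous for $t\geq1$. Thus $\mathcal E$ is bounded and uniformly continuous on $[1,\infty)$. Moreover, any sequence $s_j\to\infty$ has a subsequence along which $u(\cdot,s_j+t)$ converges in $C^1(\bar\Omega)$, locally uniformly in $t$, to a solution $w$ of \eqref{eq:par} with $e=0$. This solution satisfies
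\begin{equation}\label{eq:dissip}
J(w(\cdot,0))-J(w(\cdot,t))=\int_0^t\!\!\int_\Omega|w_t|^2 .
\end{equation}

Suppose that $\liminf\mathcal E<\limsup\mathcal E$. A set of upper box dimension zero is nowhere dense, so there is an interval $[a,b]$, $a<b$, which lies strictly between these numbers and does not meet $\Sigma_R$. Choose $s_j<t_j$ with $s_j\to\infty$, $\mathcal E(s_j)=a$, $\mathcal E(t_j)=b$ and $\mathcal E\geq a$ on $[s_j,t_j]$. By uniform continuity, $t_j-s_j\geq t_0$ for some $t_0>0$. The corresponding limit has $J(w(\cdot,0))=a\leq J(w(\cdot,t_0))$. By \eqref{eq:dissip}, $w(\cdot,0)$ solves \eqref{eq:DP}, contradicting $a\notin\Sigma_R$.

Hence $\mathcal E$ converges. It follows that $J$ is constant along every limit $w$, and \eqref{eq:dissip} shows that $w$ is a steady state. \qed

\section{Examples}\label{sec:examples}

We first list some problems to which Theorems~\ref{thm:sard} and~\ref{thm:par} apply.

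\begin{exam}
Let $q>2$ and $a>0$. Hypotheses (F1) and (F2) hold for the Brezis--Nirenberg and H\'enon nonlinearities
\begin{equation*}
f=\lambda u+|u|^{q-2}u\quad\mbox{and}\quad f=|x|^a|u|^{q-2}u,
\end{equation*}
for scalar or vector-valued $u$. They also hold for
\begin{equation*}
f=b_0(x)+b_1(x)u+b_2(x)|u|^{q(x)-2}u,
\end{equation*}
where the coefficients and the exponent $q(x)>2$ are smooth, and for the coupled systems with $W=\sum_{i,j}\beta_{ij}|u_i|^q|u_j|^q$. No sign or growth condition is needed, because only bounded solutions are considered.
\end{exam}

Our last example shows the limits of Theorem~\ref{thm:sard}.

\begin{exam}\label{exam:sharp}
Let $\lambda_1$ and $\varphi_1>0$ be the principal Dirichlet eigenvalue and eigenfunction of $-\Delta$ in $\Omega$, and let $\zeta\in C^\infty_c(\Omega)$ have integral one. Given $w\in C^3(\R^N)$, set
\begin{equation*}
W(x,u)=\frac{\lambda_1}{2}|u|^2-\zeta(x)\,w\Big(\frac{u}{\varphi_1(x)}\Big).
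\end{equation*}
Then (F1) holds. For $t\in\R^N$ we have $J(\varphi_1t)=w(t)$, and $\varphi_1t$ solves \eqref{eq:DP} whenever $Dw(t)=0$. So every critical value of $w$ is the energy of a bounded solution.

First take $N=1$, and let $w$ be smooth and strictly increasing, with $w'$ vanishing exactly on a Cantor set. Then (F2) holds as well, and $\Sigma_R$ is uncountable for large $R$. Thus ``dimension zero'' cannot be improved to ``countable''.

Next, given $k\geq3$, take $N=k+1$ and let $w\in C^k(\R^N)$ be Whitney's function \cite{Whitney}, whose critical values fill an interval. Then $W$ is of class $C^k$, and the energies of the bounded solutions of \eqref{eq:DP} fill an interval. Thus Theorem~\ref{thm:sard} becomes false if (F2) is replaced by $W\in C^k$, for any fixed $k$.
\end{exam}

\appendix

\section{Proof of Proposition~\ref{prop:green}}

Define
\begin{equation*}
G_\ep(x,y):=\omega\big(d(x)/\ep\big)\,\omega\big(d(y)/\ep\big)\,\omega\big(|x-y|/\ep\big)\,G(x,y).
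\end{equation*}
If $d(x)\leq2\ep$, then $\int G(x,y)\,dy\leq C\ep$, because the torsion function of $\Omega$ is Lipschitz. Otherwise $G(x,\cdot)-G_\ep(x,\cdot)$ is supported in a set of measure at most $C\ep$, and \eqref{eq:Gep} follows from the first bound in \eqref{eq:green}.

Write $G(x,y)=\Gamma(|x-y|)-H(x,y)$ in $\Omega\times\Omega$, where $\Gamma$ is the profile of the fundamental solution. The function $H$ is symmetric and smooth in $\Omega\times\Omega$, and $H(\cdot,y)$ is harmonic with boundary values $\Gamma(|\cdot-y|)$. The three cutoff factors in $G_\ep$ are tame by Lemma~\ref{lem:tame}. The function $t\mapsto\Gamma(\max\{t,\ep\})$ is tame on bounded intervals, as we see by splitting into dyadic intervals and subdividing each one evenly. By Lemma~\ref{lem:tame}(iii), $\Gamma(\max\{|x-y|,\ep\})$ is tame too.

It remains to show that, near each point of $\bar\Omega$, the function $H$ agrees with a tame class on the set where $d(x),d(y)\geq\ep$. Near an interior point this is Lemma~\ref{lem:tame}(i). Near a boundary point, choose smooth coordinates $x=\Psi(x',s)$, $x'\in\R^{n-1}$, with $d(\Psi(x',s))=s$. Set
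\begin{equation*}
\widehat H(x',z',s,t):=H\big(\Psi(x',s),\Psi(x'+z',t)\big)
\end{equation*}
for $x',z'\in[-a_0,a_0]^{n-1}$ and $s,t\in[\ep,a_0]$, where $a_0>0$ is small. Let $\sigma=|z'|+s+t$, which is comparable to $|x-y|+d(x)+d(y)$. We claim that for every $p$,
\begin{equation}\label{eq:Hnormal}
|\partial^p\widehat H|\leq C_p\,\ep^{-n}\sigma^{-p}\quad\mbox{for }\partial\in\{\partial_{z'_i},\partial_s,\partial_t\},
\end{equation}
and
\begin{equation}\label{eq:Htangential}
|\partial_{x'_i}^p\widehat H|\leq C_p\,\ep^{-n-3}.
\end{equation}

By the maximum principle, $|H(\cdot,y)|\leq Cd(y)^{-n}$. If $a_1>0$ is small enough, every boundary point within distance $a_1\sigma$ of $x$ is at distance at least $a_1\sigma$ from $y$. At such points the derivatives of order $p$ of the boundary values are at most $C_p\sigma^{-n-p}$. The rescaled local Schauder estimates give $|\partial_x^aH(x,y)|\leq C_ad(y)^{-n}\sigma^{-|a|}$. Together with the symmetry of $H$, this proves \eqref{eq:Hnormal}.

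To prove \eqref{eq:Htangential}, use a cutoff to extend the coordinate field $\partial_{x_i'}$ to a smooth compactly supported vector field tangent to $\partial\Omega$. Let $\tau_\lambda$, $|\lambda|\leq1$, be its flow. For fixed $y$, the function $H_\lambda(x)=H(\tau_\lambda x,\tau_\lambda y)$ solves
\begin{equation}\label{eq:Hlambda}
\left\{\begin{aligned}
&L_\lambda H_\lambda=0 & \mbox{in} & \ \Omega,\\
&H_\lambda=\Gamma(|\tau_\lambda x-\tau_\lambda y|) & \mbox{on} & \ \partial\Omega.
\end{aligned}\right.
\end{equation}
Here $L_\lambda$ is the pullback of the Laplacian. It has no zeroth-order term, and its coefficients are smooth in $(\lambda,x)$. We have $|\tau_\lambda x-\tau_\lambda y|\geq|x-y|/C$ and $|\partial_\lambda^j(\tau_\lambda x-\tau_\lambda y)|\leq C_j|x-y|$ for all $j$. So differentiation in $\lambda$ does not worsen the singularity of the boundary values, and their $j$th derivative in $\lambda$ has $C^3(\partial\Omega)$ norm at most $C_jd(y)^{-n-3}$. Differentiating \eqref{eq:Hlambda} in $\lambda$ and using the global Schauder estimate, we find by induction on $j$ that
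\begin{equation*}
\|\partial_\lambda^jH_\lambda\|_{C^{2,1/2}(\bar\Omega)}\leq C_jd(y)^{-n-3}.
\end{equation*}
At $\lambda=0$ this gives \eqref{eq:Htangential}.

The domain of $\widehat H$ is a union of $O(\log(1/\ep))$ boxes, whose sides in the variables $z',s,t$ are at most a constant times the minimum of $\sigma$ on the box. Given $\eta>0$, divide each side of each box into about $\ep^{-\eta/4n}$ equal parts, obtaining at most $C\ep^{-\eta}$ small boxes. On each of these, interpolate $\widehat H$ on a product grid by a polynomial of degree less than $p$ in each variable. Interpolating in one variable at a time shows that the error is at most $C_p\sum_ih_i^p\sup|\partial_i^p\widehat H|$, where the $h_i$ are the sides of the small box. By \eqref{eq:Hnormal} and \eqref{eq:Htangential}, this is at most $C_p\ep^{-n-3+p\eta/4n}$. Since $p$ is arbitrary, the functions
\begin{equation*}
\widehat H\big(x',z',\max\{s,\ep\},\max\{t,\ep\}\big)
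\end{equation*}
form a tame class on $[-a_0,a_0]^{2n}$. Their Lipschitz constants are at most $C\ep^{-n-3}$. Composing with the smooth map $(x,y)\mapsto(x',z',s,t)$ and applying Lemma~\ref{lem:tame}(iii), we obtain a tame class which agrees with $H$ where $d(x),d(y)\geq\ep$. \qed

\end{document}
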